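\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}

\title{Nearly Optimal Private Mechanisms by Greedy Selection:\\
The Dense and Sparse Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikolov, Talwar and Zhang showed that any $d$ linear queries can be answered
efficiently under $(\eps,\delta)$-differential privacy with squared error
$O(\log^2 d\log(1/\delta))$ times a computable lower bound, which is valid
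already for databases of size $d/\eps$. We give a short elementary proof of
this theorem, with the ratio improved to $O(\log(1/\delta))$. We pick $d$
columns of the query matrix greedily, each time increasing the sum of the
singular values as much as possible. The chosen columns give the lower bound,
and the step that gains least gives the covariance of the noise.

Stopping the procedure early proves their theorem for sparse databases as
well. The ratio is then $O(\log(1/\delta)+\sqrt{\log N\log(1/\delta)})$ for a
universe of size $N$, whatever the number of queries and the size of the
database. Together with a recent smoothing idea of Zou, the same argument
gives ratio $O(\log N)$ under pure differential privacy.
\end{abstract}

\section{Introduction}

A randomized mechanism is differentially private~\cite{DMNS06} if no single
person has much influence on the distribution of its output. The influence is
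measured by two parameters. We write $(\eps,\delta)$-DP for the general, or
approximate, notion and $\eps$-DP for the pure case $\delta=0$.

We describe a database by its histogram $x\in\R^N$, so that $\|x\|_1$ is the
number of people in it. We describe $d$ linear queries by a matrix
$A\in\R^{d\times N}$. A mechanism $\mech$ tries to report $Ax$, and we charge
it
\[
 \err_\mech(A,n)\triangleq\sup_{\|x\|_1\le n}\E\|\mech(x)-Ax\|_2^2,
 \qquad
 \err_\mech(A)\triangleq\sup_n\err_\mech(A,n).
\]
Some matrices need far less noise than others. One would therefore like an
algorithm that adapts to the matrix at hand and certifies that it has done so.

\begin{question}\label{q:dense}
Is there an efficient way to compute, from $A$, both a private mechanism and a
nearly matching lower bound on the error of all private mechanisms?
\end{question}

A promise that the database is small can reduce the error further. The case
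$n<d/\eps$ is called \emph{sparse}, and the remaining case \emph{dense}.

\begin{question}\label{q:sparse}
Can the same be done for every bound $n$ on the size of the database?
\end{question}

Nikolov, Talwar and Zhang~\cite{NTZ13} answered both questions positively, up
to polylogarithmic factors. They decompose $\R^d$ recursively by minimum
volume ellipsoids, find well-conditioned submatrices by restricted
invertibility, and turn these into lower bounds through hereditary
discrepancy. Later proofs are more direct, but they either keep restricted
invertibility~\cite{Nik15} or give up the bound $d/\eps$ on the size of the
hard databases~\cite{ENU20}. Here we show that a single greedy loop suffices.

\subsection{Results}

Throughout, $0<\eps\le1$ and $0\le\delta\le\eps/4$. This covers the setting
of~\cite{NTZ13}, where $\eps$ is small and $\delta$ is small in terms of
$\eps$. Constants in $O(\cdot)$ are absolute, and logarithms inside
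$O(\cdot)$ are taken to be at least $1$.

Our first result is the main theorem of that paper~\cite[Theorem~1 and
Section~3.2]{NTZ13}, without its factor $\log^2 d$.

\begin{theorem}\label{thm:dense}
Let $\delta>0$. From $A\in\R^{d\times N}$ one can efficiently compute a number
$L_A$ and an efficient $(\eps,\delta)$-DP mechanism $\mech$, which adds
Gaussian noise to $Ax$, such that
\begin{itemize}
\item $\err_\mech(A)\le O(\log(1/\delta))\cdot L_A$, and
\item every $(\eps,\delta)$-DP mechanism $\mech'$ has
$\err_{\mech'}(A,d/\eps)\ge L_A$ and $\err_{\mech'}(A,d)\ge\eps^2L_A$.
\end{itemize}
\end{theorem}

The bound at size $d/\eps$ is the one in the formal statement
of~\cite{NTZ13}. The bound at size $d$ is the one in its introduction, where
the dependence on $\eps$ is suppressed.

The second result removes all dependence on $d$ from the ratio
in~\cite[Theorem~3]{NTZ13}.

\begin{theorem}\label{thm:sparse}
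Let $\delta>0$. From $A\in\R^{d\times N}$ and an integer $n\ge1$ one can
efficiently compute a number $L_{A,n}$ and an efficient $(\eps,\delta)$-DP
mechanism $\mech$ such that
\begin{itemize}
\item $\err_\mech(A,n)\le
O\bigl(\log(1/\delta)+\sqrt{\log N\log(1/\delta)}\bigr)\cdot L_{A,n}$, and
\item every $(\eps,\delta)$-DP mechanism $\mech'$ has
$\err_{\mech'}(A,n)\ge L_{A,n}$.
\end{itemize}
\end{theorem}

Both lower bounds use only nonnegative integer histograms. They do not depend
on $\delta$, and they apply in particular to $\eps$-DP mechanisms. Hence the
next result strengthens~\cite[Theorem~4]{NTZ13}, whose ratio is
$\log^{O(1)}d\cdot\log^{3/2}N$.

\begin{theorem}\label{thm:pure}
For every $A$ and $n$ there are efficient $\eps$-DP mechanisms $\mech_1$ and
$\mech_2$ with $\err_{\mech_1}(A)\le O(\log N)\cdot L_A$ and
$\err_{\mech_2}(A,n)\le O(\log N)\cdot L_{A,n}$.
\end{theorem}

The privacy and error analyses use nothing beyond the singular value
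decomposition and basic facts about Gaussians. We do not revisit the
applications in~\cite{NTZ13} to $\ell_\infty$ error and to discrepancy.

\subsection{Techniques}

Let $a_1,\dots,a_N$ be the columns of $A$, and ignore $\eps$ and $\delta$ for
the moment. Gaussian noise with covariance $\Sigma$ is private if
$a_ja_j^T\preceq\Sigma$ for all $j$, and its error is $\tr\Sigma$. In the other
direction, suppose that $d$ columns form a matrix whose average singular value
is $r$. A random subset of these columns is then a database on which any
private mechanism has error $\Omega(dr^2)$. So we need to find such columns
together with a valid $\Sigma$ of trace $O(dr^2)$.

The link is one inequality for the trace norm $\|B\|_*$, the sum of the
singular values of $B$. If appending a column $a$ to $B$ raises the trace norm
by at most $r$, then
\[
 aa^T\preceq 2r(BB^T)^{1/2}+r^2I .
\]
This follows from a rotation in a single plane. Now choose $d$ columns
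greedily, and let $dr$ be the final trace norm. Some step gains at most $r$.
At that step \emph{no} column of $A$ could have gained more than $r$, so the
right-hand side above is a valid $\Sigma$. Its trace is at most $3dr^2$.

In the sparse case we stop after about $\eps n$ steps. The matrix $\Sigma$ then
equals $r^2I$ outside a subspace of dimension at most $\eps n$, and there we
reduce the noise by least squares, as in~\cite{NTZ13}.

\subsection{Related Work}

Hardt and Talwar~\cite{HT10} and Bhaskara et al.~\cite{BDKT12} studied
Question~\ref{q:dense} under pure privacy. For approximate privacy, the plan of
adding correlated Gaussian noise, and then applying least squares outside a
subspace of low dimension, is from~\cite{NTZ13}. We keep that plan. What is
new here is the choice of covariance and the proof that it is nearly optimal.

The simplest earlier argument we know for the dense case is that of Edmonds,
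Nikolov and Ullman~\cite{ENU20}. It already avoids the factor $\log^2d$ for
large databases. They obtain the covariance from a semidefinite program. They
show that the covariance of any private data-independent noise is, after
scaling, feasible for it, and they handle general mechanisms by a reduction
from~\cite{BDKT12}. The resulting lower bound applies above a database size
that depends on the queries. Thus it does not give the size $d/\eps$ in
Theorem~\ref{thm:dense}, nor an answer to Question~\ref{q:sparse}.
Nikolov~\cite{Nik15} treats small databases by minimizing a Ky Fan norm of the
covariance and applying restricted invertibility to the dual program. In
squared error his ratio is $O(\log^2n\sqrt{\log N\log(1/\delta)})$. Our proof
needs no program for the covariance, no duality, no reduction between classes
of mechanisms, and no restricted invertibility.

Several of our ingredients have precedents. The quantity $\|B\|_*^2/m$, for a
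submatrix $B$ with $m$ columns, is the singular value bound of Li and
Miklau~\cite{LM13} for matrix mechanisms. Henzinger, Upadhyay and
Upadhyay~\cite{HUU23} use it against general mechanisms by way
of~\cite{ENU20}, and a weighted trace norm is dual to the optimal
covariance problem (see~\cite{NT24}). We prove the lower bound directly by
Assouad's hypercube method~\cite{Ass83}, whose private form is developed
in~\cite{ASZ21}.

The existence of $d$ columns that witness the least possible $\tr\Sigma$ up to
a constant can also be deduced from Pietsch factorization and
Tomczak-Jaegermann's theorem on computing the $2$-summing norm with few
vectors~\cite{TJ79}, applied to $A^T\colon\ell_2^d\to\ell_\infty^N$.
Section~\ref{sec:greedy} can be read as an algorithmic proof of this case of
her theorem. It is in the spirit of the analyses of local search for
determinants in~\cite{MSTX19,BMV23}, where a lack of progress yields an
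enclosing ellipsoid.

Finally, the idea of obtaining pure privacy by adding Laplace noise to each
histogram entry with a small probability is due to Zou~\cite{Zou26}, who
applies it to multiplicative weights. We use it only for
Theorem~\ref{thm:pure}.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} contains the standard tools, with proofs, and the
lower bound. Section~\ref{sec:apx} gives the greedy procedure and proves
Theorems~\ref{thm:dense} and~\ref{thm:sparse}. Section~\ref{sec:pure} proves
Theorem~\ref{thm:pure}. A reader who wants only Theorem~\ref{thm:dense} may
skip Section~\ref{sec:lse} and stop after Section~\ref{sec:dense}.

\section{Preliminaries}\label{sec:prelim}

We write $e_i$ for the standard basis vectors, and $[B\ a]$ for the matrix $B$
with the column $a$ appended. For symmetric matrices, $X\preceq Y$ means that
$v^TXv\le v^TYv$ for all $v$. We assume $A\ne0$, since otherwise there is
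nothing to prove.

\subsection{Geometry}

Let $K\triangleq\{Ax:\|x\|_1\le1\}$, the convex hull of
$\pm a_1,\dots,\pm a_N$. We say that a positive definite matrix $\Sigma$
\emph{encloses} $A$ if $a_ja_j^T\preceq\Sigma$ for all $j$. Conjugating by
$\Sigma^{-1/2}$ shows that this is the same as $\|\Sigma^{-1/2}a_j\|_2\le1$ for
all $j$. By convexity, $\|\Sigma^{-1/2}y\|_2\le1$ then holds for all $y\in K$.

The \emph{trace norm} of a matrix $X$ is
$\|X\|_*\triangleq\tr (XX^T)^{1/2}=\tr (X^TX)^{1/2}$. If $X$ has columns
$x_1,\dots,x_q\in\R^p$ and $q\le p$, then
\begin{equation}\label{eq:var}
 \|X\|_*=\max\Bigl\{\sum_{i=1}^q\ip{x_i}{u_i}\;:\;
 u_1,\dots,u_q\in\R^p\text{ orthonormal}\Bigr\}.
\end{equation}
Indeed, let $X=\sum_{l=1}^q s_ly_lz_l^T$ be a singular value decomposition and
let $U$ have columns $u_i$. The sum in~\eqref{eq:var} is
$\tr(U^TX)=\sum_ls_l\ip{y_l}{Uz_l}\le\sum_ls_l$, with equality for
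$U=\sum_ly_lz_l^T$.

\subsection{Statistical Estimation}\label{sec:lse}

For the sparse case we need the usual bound on the error of least squares,
which plays the same role in~\cite{NTZ13}.

\begin{lemma}\label{lm:lse}
Let $C\subseteq\R^d$ be compact and convex, let $y\in C$ and $w\in\R^d$, and
let $\hat y$ be the point of $C$ nearest to $y+w$. Then
$\|\hat y-y\|_2^2\le2\max_{z\in C}|\ip{z}{w}|$.
\end{lemma}
\begin{proof}
Moving from $\hat y$ towards $y$ does not decrease the distance to $y+w$, so
$\ip{y+w-\hat y}{y-\hat y}\le0$. This rearranges to
$\|\hat y-y\|_2^2\le\ip{\hat y}{w}-\ip{y}{w}$.
\end{proof}

\subsection{Differential Privacy}

\begin{definition}[\cite{DMNS06,DKMMN06}]
A mechanism $\mech$ is $(\eps,\delta)$-DP if
$\Pr[\mech(x)\in T]\le e^\eps\Pr[\mech(x')\in T]+\delta$ for all measurable
sets $T$ and all $x,x'\in\R^N$ with $\|x-x'\|_1\le1$.
\end{definition}

Such $x$ and $x'$ are called \emph{neighbors}. Applying a fixed function to the
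output clearly preserves the definition. We let $\opt_{\eps,\delta}(A,n)$ be
the infimum of $\err_\mech(A,n)$ over all $(\eps,\delta)$-DP mechanisms.

\subsubsection{Gaussian Noise}

The following guarantee is standard~\cite{DKMMN06,NTZ13}.

\begin{lemma}\label{lm:gauss}
Let $\Sigma$ enclose $A$, let $\delta>0$, and let
$\sigma=(1+\sqrt{2\ln(1/\delta)})/\eps$. Releasing $Ax+w$ with
$w\sim\mathcal N(0,\sigma^2\Sigma)$ is $(\eps,\delta)$-DP.
\end{lemma}
\begin{proof}
After an affine change of variables, the outputs on neighbors $x$ and $x'$ have
laws $\mathcal N(0,I)$ and $\mathcal N(v,I)$, where
$v=\sigma^{-1}\Sigma^{-1/2}A(x'-x)$ has length at most $1/\sigma\le1$. The
logarithm of the ratio of their densities at $z$ is $\|v\|_2^2/2-\ip{v}{z}$.
For $z\sim\mathcal N(0,I)$, the Gaussian tail bound shows that this is at most
$(1+\sqrt{2\ln(1/\delta)})/\sigma=\eps$ outside an event of probability at most
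$\delta$. Splitting $T$ along that event gives the claim.
\end{proof}

\subsubsection{A Noise Lower Bound}

The next lemma applies to all mechanisms, including biased and data-dependent
ones.

\begin{lemma}\label{lm:lb}
Let $B=[a_{j_1}\cdots a_{j_m}]$ consist of $1\le m\le d$ columns of $A$, with
repetitions allowed. For every integer $1\le k\le1/\eps$,
\[
 \opt_{\eps,\delta}(A,km)\ \ge\ \frac{k^2\|B\|_*^2}{32\,m}.
\]
\end{lemma}
\begin{proof}
Let $\mech$ be $(\eps,\delta)$-DP. If an event has probabilities $p$ and $q$ on
two neighbors, then adding $p\le e^\eps q+\delta$ to
$1-q\le e^\eps(1-p)+\delta$ gives $p-q\le\tanh(\eps/2)+\delta\le3\eps/4$. Hence
its probabilities on $x$ and on $x'=x+ke_j$ differ by at most $3/4$.

For a vector $u$ put $R_u(x)=\E\ip{\mech(x)-Ax}{u}^2$. Let $T$ be the set of
outputs $y$ for which $\ip{y}{u}$ is closer to $\ip{Ax'}{u}$ than to
$\ip{Ax}{u}$. Along $u$, an output in $T$ misses $Ax$ by at least
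$k|\ip{a_j}{u}|/2$, and an output outside $T$ misses $Ax'$ by at least this
amount. Since $\Pr[\mech(x)\in T]+\Pr[\mech(x')\notin T]\ge1/4$, we get
\begin{equation}\label{eq:twopoint}
 R_u(x)+R_u(x+ke_j)\ \ge\ \frac{k^2}{16}\ip{a_j}{u}^2 .
\end{equation}

By~\eqref{eq:var} there are orthonormal $u_1,\dots,u_m$ with
$\sum_i\ip{a_{j_i}}{u_i}=\|B\|_*$. Let $x=k\sum_is_ie_{j_i}$ for a uniformly
random $s\in\{0,1\}^m$, so that $\|x\|_1\le km$. Fixing all bits except $s_i$
and using~\eqref{eq:twopoint} gives
$\E_sR_{u_i}(x)\ge k^2\ip{a_{j_i}}{u_i}^2/32$. By orthonormality and
Cauchy--Schwarz,
\[
 \err_\mech(A,km)\ \ge\ \sum_{i=1}^m\E_sR_{u_i}(x)
 \ \ge\ \frac{k^2}{32}\sum_{i=1}^m\ip{a_{j_i}}{u_i}^2
 \ \ge\ \frac{k^2\|B\|_*^2}{32\,m}.\qedhere
\]
\end{proof}

\section{Algorithms for Approximate Privacy}\label{sec:apx}

The dense and the sparse mechanisms get their noise from the same procedure,
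run for different numbers of steps. We analyze the procedure first.

\subsection{The Greedy Selection Algorithm}\label{sec:greedy}

Algorithm~\ref{alg:greedy} sees only the query matrix. It is allowed to select
a column more than once.

\begin{algorithm}[H]
\caption{\textsc{Greedy Selection}}\label{alg:greedy}
\begin{algorithmic}
\REQUIRE $A=(a_j)_{j=1}^N\in\R^{d\times N}$; an integer $1\le m\le d$
\STATE Let $B_0$ be the matrix with no columns, so that $B_0B_0^T=0$;
\FOR{$t=1,\dots,m$}
\STATE Let $B_t=[B_{t-1}\ a_j]$, where $j$ maximizes $\|[B_{t-1}\ a_j]\|_*$;
\ENDFOR
\STATE Let $t$ be a step whose gain $\|B_t\|_*-\|B_{t-1}\|_*$ is smallest;
\STATE \textbf{Output} $r=\|B_m\|_*/m$, \ $H=(B_{t-1}B_{t-1}^T)^{1/2}$, \ and
$\Sigma=2rH+r^2I$.
\end{algorithmic}
\end{algorithm}

The analysis rests on the fact that a column which adds little to the trace
norm lies in a small ellipsoid.

\begin{lemma}\label{lm:gain}
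Let $B$ be a matrix with $d$ rows, let $H=(BB^T)^{1/2}$, and let $a\in\R^d$.
The gain $g=\|[B\ a]\|_*-\|B\|_*$ is nonnegative, and
\[
 aa^T\preceq2gH+g^2I .
\]
\end{lemma}
\begin{proof}
Fix a unit vector $v$, and put $h=v^THv$ and $\alpha=\ip{a}{v}$. After an
orthogonal change of coordinates we may assume that $v=e_1$. Let $X$ be the
$(d+1)\times d$ matrix obtained by writing the row $a^T$ below $H$. Since
$X^TX=BB^T+aa^T$, we have $\|X\|_*=\|[B\ a]\|_*=\tr H+g$.

Apply~\eqref{eq:var} to $X$ with $u_1=e_1\cos\theta+e_{d+1}\sin\theta$ and
$u_i=e_i$ for $2\le i\le d$. This gives
\[
 \tr H+g\ \ge\ (h\cos\theta+\alpha\sin\theta)+(\tr H-h).
\]
The best $\theta$ yields $g+h\ge\sqrt{h^2+\alpha^2}$. Thus $g\ge0$ and
$\alpha^2\le2gh+g^2$, which is the claimed inequality in the direction $v$.
\end{proof}

\begin{lemma}\label{lm:greedy}
The matrix $\Sigma$ output by Algorithm~\ref{alg:greedy} encloses $A$.
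Moreover, $\tr H\le mr$, $\rank H<m$, and
\begin{equation}\label{eq:lb}
 \opt_{\eps,\delta}(A,m/\eps)\ \ge\ \frac{mr^2}{128\,\eps^2}.
\end{equation}
\end{lemma}
\begin{proof}
The $m$ gains are nonnegative and sum to $mr$. The first of them is
$\max_j\|a_j\|_2$, so $r>0$ and $\Sigma$ is positive definite. The smallest, at
step $t$, is at most $r$. Since that step was greedy, appending any $a_j$ to
$B_{t-1}$ gains at most $r$, and Lemma~\ref{lm:gain} gives
$a_ja_j^T\preceq\Sigma$.

Next, $\tr H=\|B_{t-1}\|_*\le\|B_m\|_*=mr$ and $\rank H\le t-1<m$. Finally,
\eqref{eq:lb} follows from Lemma~\ref{lm:lb} with $B=B_m$ and
$k=\lfloor1/\eps\rfloor\ge1/(2\eps)$.
\end{proof}

\subsection{The Dense Case: $d$ Greedy Steps}\label{sec:dense}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Run Algorithm~\ref{alg:greedy} with $m=d$, and set $L_A=dr^2/(128\eps^2)$. The
mechanism $\mech$ releases $Ax+w$, where $w\sim\mathcal N(0,\sigma^2\Sigma)$
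and $\sigma$ is as in Lemma~\ref{lm:gauss}. It is private by
Lemmas~\ref{lm:gauss} and~\ref{lm:greedy}. Its error on every database is
\[
 \sigma^2\tr\Sigma=\sigma^2(2r\tr H+dr^2)\le3\sigma^2dr^2
 =384\bigl(1+\sqrt{2\ln(1/\delta)}\bigr)^2L_A .
\]
The bound $\opt_{\eps,\delta}(A,d/\eps)\ge L_A$ is~\eqref{eq:lb}.
Lemma~\ref{lm:lb} with $B=B_d$ and $k=1$ gives
$\opt_{\eps,\delta}(A,d)\ge dr^2/32\ge\eps^2L_A$. Computing $L_A$ and $\Sigma$
takes $O(dN)$ singular value decompositions of matrices of size at most
$d\times d$.
\end{proof}

\subsection{The Sparse Case: Stopping Early}\label{sec:sparse}

Two ranges of $n$ need no new work. If $n\ge d/\eps$, we use
Theorem~\ref{thm:dense} and set $L_{A,n}=L_A$. If $n<1/\eps$, we output $0$,
which has error $n^2\max_j\|a_j\|_2^2$, and we let $L_{A,n}$ be $1/32$ of this
number. It is a lower bound by Lemma~\ref{lm:lb}, applied to a longest column
with $m=1$ and $k=n$. For the remaining range we use
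Algorithm~\ref{alg:sparse}.

\begin{algorithm}[H]
\caption{\textsc{Greedy Noise with Least Squares}}\label{alg:sparse}
\begin{algorithmic}
\REQUIRE \emph{(Public)}: $A\in\R^{d\times N}$; a bound $n$ with
$1/\eps\le n<d/\eps$
\REQUIRE \emph{(Private)}: $x\in\R^N$
\STATE Run Algorithm~\ref{alg:greedy} with $m=\lfloor\eps n\rfloor$ to get $r$,
$H$ and $\Sigma$;
\STATE Let $\Pi$ be the orthogonal projection onto the range of $H$, and let
$Q=I-\Pi$;
\STATE Let $\tilde y=Ax+w$, with $w\sim\mathcal N(0,\sigma^2\Sigma)$ as in
Lemma~\ref{lm:gauss};
\STATE Let $\hat y$ be the point of $nQK$ nearest to $Q\tilde y$;
\STATE \textbf{Output} $\Pi\tilde y+\hat y$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Set $L_{A,n}=mr^2/(128\eps^2)$. Since $m/\eps\le n$, this is a lower bound
by~\eqref{eq:lb}. The output is a function of $\tilde y$, so it is private by
Lemmas~\ref{lm:gauss} and~\ref{lm:greedy}.

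Let $\|x\|_1\le n$. The error vector is the sum of the orthogonal vectors
$\Pi w$ and $\hat y-QAx$. Applying Lemma~\ref{lm:lse} to $QAx\in nQK$ with
noise $Qw$, we obtain
\begin{equation}\label{eq:split}
 \err_\mech(A,n)\ \le\ \E\|\Pi w\|_2^2+2n\,\E\max_j|\ip{Qa_j}{w}| .
\end{equation}
Lemma~\ref{lm:greedy} and the identity $QH=0$ give
\begin{equation}\label{eq:blocks}
 \tr(\Pi\Sigma)=2r\tr H+r^2\rank H\le3mr^2,\qquad
 Q\Sigma Q=r^2Q,\qquad \|Qa_j\|_2\le r,
\end{equation}
where the last bound holds because $(Qa_j)(Qa_j)^T\preceq Q\Sigma Q$.

So the first term of~\eqref{eq:split} is at most $3\sigma^2mr^2$. Each
$\ip{Qa_j}{w}$ is a centered Gaussian of variance
$\sigma^2r^2\|Qa_j\|_2^2\le\sigma^2r^4$, so the expected maximum in the second
term is at most $\sigma r^2\sqrt{2\ln(2N)}$. As $n\le2m/\eps$, we conclude that
\[
 \err_\mech(A,n)\ \le\
 \Bigl(3(\eps\sigma)^2+4\eps\sigma\sqrt{2\ln(2N)}\Bigr)\frac{mr^2}{\eps^2}.
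\]
This is the claimed bound, because $\eps\sigma=O(\sqrt{\log(1/\delta)})$.
\end{proof}

\subsection{Computational Complexity}

As in~\cite{NTZ13}, we work with real arithmetic and exact sampling.
Algorithm~\ref{alg:greedy} evaluates $mN$ trace norms of matrices of size at
most $d\times m$, and it can tolerate an additive error
$\eta=\max_j\|a_j\|_2/(8m)$ in each. Indeed, the first column chosen then has
length at least $8m\eta-2\eta$, so $r\ge6\eta$. The selected step has gain at
most $r+4\eta$, and no column could have gained more than $r+6\eta\le2r$ at
that step. Hence $4\Sigma$ encloses $A$, and only the constants change.

The point $\hat y$ in Algorithm~\ref{alg:sparse} is found by minimizing the
convex quadratic $\|Q\tilde y-QAx'\|_2^2$ over $\|x'\|_1\le n$, which takes
polynomial time. A solution within $r^2$ of the minimum gives a point within
distance $r$ of $\hat y$. This again changes only the constants, and it has no
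effect on privacy.

\section{Results for Pure Privacy}\label{sec:pure}

To pass to $\delta=0$ we keep the matrix $\Sigma$ and the lower bounds, and
give the noise heavier tails. Following Zou~\cite{Zou26}, we do so by
perturbing each entry of the histogram with a small probability.
Lemma~\ref{lm:smooth} is a Gaussian instance of the smoothing principle in that
paper, and we prove it directly.

\subsection{Smoothing the Gaussian}

Put $\lambda=\sqrt{\ln(eN)}\ge1$ and $p=e^{-\lambda^2}=1/(eN)$. Let
$\xi\in\R^N$ have independent entries. Each is $0$ with probability $1-p$, and
otherwise has the Laplace density $\ell(t)=\frac\lambda2e^{-\lambda|t|}$.

\begin{lemma}\label{lm:smooth}
If $\gamma\sim\mathcal N(0,1)$ is independent of $\xi$, then the density $f$ of
$\gamma+\xi_j$ satisfies $|f'|\le4\lambda f$.
\end{lemma}
\begin{proof}
We have $f=(1-p)\phi+p\psi$, where $\phi$ is the standard Gaussian density and
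$\psi(t)=\E\,\ell(t-\gamma)$. From $\ell(t+s)\le e^{\lambda|s|}\ell(t)$ we get
$|\psi'|\le\lambda\psi$. Jensen's inequality and $\E|\gamma|\le1$ give
$\psi(t)\ge\frac12e^{-\lambda|t|-\lambda}$.

If $|t|\le4\lambda$, then $|\phi'(t)|=|t|\phi(t)\le4\lambda\phi(t)$. If
$|t|>4\lambda$, then $\lambda^2+\lambda|t|+\lambda\le3t^2/8$. Since
$|t|e^{-t^2/8}\le2e^{-1/2}<\frac12\sqrt{2\pi}$, in this case
\[
 |\phi'(t)|\le\tfrac12e^{-3t^2/8}\le p\psi(t).
\]
In both cases $|f'|\le4\lambda(1-p)\phi+p\psi+\lambda p\psi\le4\lambda f$.
\end{proof}

\begin{lemma}\label{lm:pure}
Let $\Sigma$ enclose $A$, let $z\sim\mathcal N(0,\Sigma)$ be independent of
$\xi$, and let $\tau=4\lambda/\eps$. Releasing $Ax+w$ with $w=\tau(z+A\xi)$ is
$\eps$-DP.
\end{lemma}
\begin{proof}
Fix $j$. Since $a_ja_j^T\preceq\Sigma$, we can generate $z$ as
$\gamma a_j+z'$, with independent $\gamma\sim\mathcal N(0,1)$ and
$z'\sim\mathcal N(0,\Sigma-a_ja_j^T)$. The output is then
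$\bigl(x_j+\tau(\gamma+\xi_j)\bigr)a_j$ plus an independent vector that does
not involve $x_j$. By Lemma~\ref{lm:smooth}, changing $x_j$ by $s$ multiplies
the density of this coefficient by at most $e^{4\lambda|s|/\tau}=e^{\eps|s|}$.
The same bound therefore holds for the probability of any set of outputs. Now
pass from $x$ to a neighbor one coordinate at a time.
\end{proof}

\subsection{The Dense and Sparse Cases}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Use the mechanisms of Sections~\ref{sec:dense} and~\ref{sec:sparse} with the
noise $w$ of Lemma~\ref{lm:pure}. They are $\eps$-DP by that lemma. Since
$AA^T=\sum_ja_ja_j^T\preceq N\Sigma$ and $\E\xi_j^2=2p/\lambda^2\le1/N$, we
have
\[
 \E\,ww^T\preceq2\tau^2\Sigma .
\]
The error in the dense case is therefore at most
$6\tau^2dr^2=O(\log N)\cdot L_A$. The case $n<1/\eps$ is unchanged.

For Algorithm~\ref{alg:sparse}, both \eqref{eq:split} and~\eqref{eq:blocks}
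still hold. The first term of~\eqref{eq:split} is at most $6\tau^2mr^2$. For
the second, note that $|\ip{Qa_j}{A\xi}|\le r^2\|\xi\|_1$ and
$\E\|\xi\|_1=Np/\lambda\le1$. Bounding the contribution of $z$ as before, we
find that the error is at most
\[
 6\tau^2mr^2+\frac{4m}{\eps}\,\tau r^2\bigl(\sqrt{2\ln(2N)}+1\bigr)
 =O(\log N)\cdot L_{A,n}.\qedhere
\]
\end{proof}

In particular, $\opt_{\eps,0}(A,n)\le O(\log N)\cdot\opt_{\eps,\delta}(A,n)$
for all $A$ and $n$. This bounds the cost of pure privacy at every database
size.

\section{Conclusions}

One greedy sequence of columns supplies both the hard databases and the noise
that nearly matches them. The factors left in our ratios come from the scale of
the noise and from a maximum over $N$ columns. The lower bound does not grow as
$\delta$ decreases, so it cannot separate pure from approximate privacy. It
would be interesting to find an equally simple certificate that does.

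\end{document}
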